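# One maximum principle suffices: a short derivation of the one-dimensional lubrication model with roughness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lefebvre-Lepot, Mehmood, Perrin and Zatorska proved that a chain of inertial rough spheres, interacting by lubrication and repulsion, converges to a compressible Navier–Stokes system with singular viscosity and a transported critical density. We give a short, self-contained proof of their full theorem. A single maximum principle for the velocity and an effective velocity yields global existence and all pointwise bounds. The limit is then taken in three exact identities.

## 1. Background and contribution

Fix $\mu>0$, $\gamma\ge1$ and $T>0$. Put $I=(0,1)$ and $Q=(0,T)\times I$. The macroscopic system is

$$
\rho_t+(\rho u)_x=0,\qquad \rho^\star_t+u\rho^\star_x=0,\qquad (\rho u)_t+(\rho u^2)_x=\sigma_x+\rho f, \tag{1}
$$

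with $u=0$ at $x=0,1$ and stress

$$
\sigma=\frac{\mu u_x}{1-\rho}-\Big(\frac{\rho}{\rho^\star}\Big)^\gamma .
$$

**Previous results.** Lefebvre-Lepot and Maury [2] derived the singular viscosity from a chain of smooth spheres without inertia. The derivation of (1), with inertia and roughness, is Theorem 3.2 of Lefebvre-Lepot, Mehmood, Perrin and Zatorska [1]. I know of no other proof of that theorem.

Karafyllis and Papageorgiou [3] proved convergence of a similar particle scheme for barotropic flow. Their assumptions exclude a viscosity that is singular at $\rho=1$ and a pressure that depends on a transported field. Perrin [9] treats a different model, with inelastic collisions.

**What is new.** The proof in [1] establishes, in turn, an energy inequality, bounds on the gaps, a time-integrated bound on the pressure gradient, a velocity bound, and a pointwise bound on the pressure gradient. It then introduces four auxiliary interpolated fields and applies a compensated compactness lemma. We make two simplifications.

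1. As a function of the *logarithm* of the gap, the repulsive force is globally Lipschitz. A joint maximum principle for the velocity and the effective velocity therefore closes with no prior information on the gaps or the energy. It gives all the pointwise bounds at once (Lemma 1).
2. We represent momentum by point masses at the particle centres. Newton's law then becomes an exact weak equation, in which the stress already has its macroscopic form (Lemma 2). None of the four auxiliary fields is needed.

The proof also gives uniform convergence of both densities to limits that are Lipschitz in space.

**Borrowed ideas.** The effective velocity goes back to Kanel' [4] and underlies the Bresch–Desjardins entropy [5]. It is used for singular viscosities in [6], and its discrete form appears in [3, (3.14), (4.3)]. Sup-norm estimates for it at the PDE level appear, for example, in [7, 8]. The paper [1] already uses the logarithmic structure of the lubrication force, and a maximum principle for the velocity alone once the pressure gradient has been bounded. The equal-mass initial partition is that of [1, 3]. The strong–weak pairing that we use for the convective term is standard.

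## 2. Statement

### The particles

There are $N+1$ particles of radius $\varepsilon$ and diameter $h=2\varepsilon$, with centres $q_i$ and velocities $u_i$. The end particles are fixed: $q_0=0$, $q_N=1$ and $u_0=u_N=0$. For $1\le i\le N$, let $d_i^\star\ge0$ be a critical distance, constant in time, and set

$$
d_i=q_i-q_{i-1}-h,\qquad \rho_i=\frac{h}{d_i+h},\qquad \rho_i^\star=\frac h{d_i^\star+h},
$$

$$
G_i=\Big(\frac{\rho_i}{\rho_i^\star}\Big)^\gamma,\qquad \sigma_i=\mu\,\frac{u_i-u_{i-1}}{d_i}-G_i .
$$

The phase space is the open set where all gaps $d_i$ are positive. In particular, $Nh<1$. For $1\le i\le N-1$, the equations of motion are

$$
\dot q_i=u_i,\qquad h\dot u_i=\sigma_{i+1}-\sigma_i+h\bar f_i,\qquad \bar f_i=\frac1h\int_{q_i-\varepsilon}^{q_i+\varepsilon}f(t,x)\,dx. \tag{2}
$$

Let $\rho^\varepsilon$ and $\rho^{\star,\varepsilon}$ equal $\rho_i$ and $\rho_i^\star$ on the cell $I_i(t)=[q_{i-1}(t),q_i(t))$. Let $u^\varepsilon$ be continuous and affine on each cell, with $u^\varepsilon(t,q_i)=u_i$.

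### Weak solutions

As in [1, Definition 3.1], a *weak solution* of (1) with data $(\rho_{\rm in},u_{\rm in},\rho^\star_{\rm in})$ is a triple with $0\le\rho<1$, $0\le\rho^\star\le1$ and

$$
\rho,\rho^\star\in C([0,T];L^\infty(I)),\qquad u\in L^2(0,T;H_0^1(I)),\qquad \rho u\in C_{\rm weak}([0,T];L^2(I)),
$$

that satisfies

$$
\iint_Q\rho\,(\phi_t+u\phi_x)+\int_I\rho_{\rm in}\,\phi(0)=0, \tag{W1}
$$

$$
\iint_Q\rho^\star\big(\phi_t+(u\phi)_x\big)+\int_I\rho^\star_{\rm in}\,\phi(0)=0, \tag{W2}
$$

$$
\iint_Q\big[\rho u\,(\phi_t+u\phi_x)-\sigma\phi_x+\rho f\phi\big]+\int_I\rho_{\rm in}u_{\rm in}\,\phi(0)=0. \tag{W3}
$$

The test functions are $\phi\in C_c^1([0,T)\times\bar I)$ in (W1) and (W2), and $\phi\in C_c^1([0,T)\times I)$ in (W3).

### The theorem

**Theorem.** *Let $f\in W^{1,\infty}(Q)$, $u_{\rm in}\in H_0^1(I)$ and $\rho_{\rm in},\rho_{\rm in}^\star\in W^{1,\infty}(I)$. Assume that $0<\delta\le\rho_{\rm in}\le\bar\rho<1$ and $\delta\le\rho^\star_{\rm in}\le1$.*

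**1.** *There are particle data, with $\varepsilon$ proportional to $1/N$ and $N\to\infty$, and constants $c_0,C_0>0$ independent of $\varepsilon$, such that for all admissible indices $i$*

$$
\begin{gathered}
c_0\varepsilon\le d_i(0)\le C_0\varepsilon,\qquad 0\le d_i^\star\le C_0\varepsilon,\\
|d_{i+1}(0)-d_i(0)|\le C_0\varepsilon^2,\qquad |d^\star_{i+1}-d^\star_i|\le C_0\varepsilon^2,
\end{gathered} \tag{A1}
$$

$$
|u_i(0)|\le\|u_{\rm in}\|_\infty, \tag{A2}
$$

$$
(\rho^\varepsilon,u^\varepsilon,\rho^{\star,\varepsilon})(0)\to(\rho_{\rm in},u_{\rm in},\rho^\star_{\rm in})\quad\text{uniformly on }I. \tag{A3}
$$

**2.** *For every sequence of data satisfying (A1)–(A3), system (2) has a unique solution on $[0,T]$. For both $r^\varepsilon=\rho^\varepsilon$ and $r^\varepsilon=\rho^{\star,\varepsilon}$,*

$$
\|u^\varepsilon\|_{L^2(0,T;H_0^1)}+\|r^\varepsilon\|_{L^\infty(0,T;BV(I))}+\|r^\varepsilon\|_{BV(Q)}+\|\partial_tr^\varepsilon\|_{L^2(0,T;H^{-1})}\le C,
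$$

*with $C$ independent of $\varepsilon$.*

**3.** *There is a weak solution $(\rho,u,\rho^\star)$ of (1) such that, along a subsequence,*

$$
u^\varepsilon\rightharpoonup u\ \text{ in }L^2(0,T;H_0^1),\qquad \rho^\varepsilon\to\rho,\ \ \rho^{\star,\varepsilon}\to\rho^\star\ \text{ uniformly on }[0,T]\times I.
$$

*In particular, the densities converge in $C([0,T];L^p(I))$ for all $1\le p<\infty$. The limits satisfy $0<\rho<1$ and $0<\rho^\star\le1$. Both belong to $C(\bar Q)\cap BV(Q)\cap L^\infty(0,T;W^{1,\infty}(I))$, and hence to $L^\infty(0,T;BV(I))$.*

This contains every assertion of [1, Theorem 3.2], under the same hypotheses. Below, $c$ and $C$ are positive constants that may depend on $T$ and the data, but not on $\varepsilon$, $i$ or $t$. The symbol $r^\varepsilon$ always stands for either density.

## 3. Initial data

Let $h=N^{-1}\int_I\rho_{\rm in}$, and define $q_i(0)$ by $\int_0^{q_i(0)}\rho_{\rm in}=ih$. Each cell has length at most $h/\delta$. By the mean value theorem, there is $\xi_i\in I_i(0)$ with $h=\rho_{\rm in}(\xi_i)\,|I_i(0)|$. Thus

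$$
d_i(0)=h\Big(\frac1{\rho_{\rm in}(\xi_i)}-1\Big).
$$

Choose

$$
d_i^\star=h\Big(\frac1{\rho^\star_{\rm in}(\xi_i)}-1\Big),\qquad u_i(0)=u_{\rm in}(q_i(0)).
$$

The first line of (A1) follows from the bounds on $\rho_{\rm in}$ and $\rho^\star_{\rm in}$. The second holds because $1/\rho_{\rm in}$ and $1/\rho_{\rm in}^\star$ are Lipschitz and $|\xi_{i+1}-\xi_i|\le2h/\delta$. Condition (A2) is immediate.

Finally, $\rho_i(0)=\rho_{\rm in}(\xi_i)$, $\rho_i^\star=\rho^\star_{\rm in}(\xi_i)$, and $u^\varepsilon(0)$ interpolates $u_{\rm in}$. Uniform continuity of the data gives (A3). This proves Part 1.

From now on, the data are any sequence satisfying (A1)–(A3).

## 4. The maximum principle

**Lemma 1.** *System (2) has a unique solution on $[0,T]$, and*

$$
|u_i|\le C,\qquad c\le\rho_i\le1-c,\qquad c\le\rho_i^\star\le1, \tag{3}
$$

$$
|\rho_{i+1}-\rho_i|+|\rho^\star_{i+1}-\rho^\star_i|\le Ch, \tag{4}
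$$

$$
\|u^\varepsilon_x\|_{L^2(Q)}\le C. \tag{5}
$$

*Proof.* The vector field in (2) is continuous, and locally Lipschitz in the phase variables. There is therefore a unique maximal solution, and we work on its interval of existence. Set $\ell_i=\log(d_i/h)$ for $1\le i\le N$. For $1\le i\le N-1$, define the effective velocity $w_i$ and the non-viscous acceleration $g_i$ by

$$
w_i=u_i-\mu\,\frac{\ell_{i+1}-\ell_i}{h},\qquad g_i=\bar f_i-\frac{G_{i+1}-G_i}{h}.
$$

Since $\dot\ell_i=(u_i-u_{i-1})/d_i$, system (2) gives

$$
\dot u_i=\frac\mu h\Big(\frac{u_{i+1}-u_i}{d_{i+1}}+\frac{u_{i-1}-u_i}{d_i}\Big)+g_i,\qquad\quad \dot w_i=g_i. \tag{6}
$$

*The source grows at most linearly.* Put $a_i=d_i^\star/h$. By (A1), $0\le a_i\le C_0$ and $|a_{i+1}-a_i|\le C_0h$. We have

$$
G_i=P(\ell_i,a_i),\qquad P(\ell,a)=\Big(\frac{1+a}{1+e^\ell}\Big)^\gamma .
$$

On the whole strip $\mathbb R\times[0,C_0]$, both partial derivatives of $P$ are bounded in absolute value by $\gamma P\le L:=\gamma(1+C_0)^\gamma$. Hence

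$$
|g_i|\le\|f\|_\infty+LC_0+\frac L\mu|u_i-w_i|\le K\big(1+|u_i|+|w_i|\big), \tag{7}
$$

where $K=\|f\|_\infty+LC_0+L/\mu$.

*The barrier.* By (A1), $|\ell_{i+1}(0)-\ell_i(0)|\le C_0h/c_0$. Together with (A2), this shows that all $|u_i(0)|$ and $|w_i(0)|$ are smaller than $A:=1+\|u_{\rm in}\|_\infty+\mu C_0/c_0$. We claim that

$$
|u_i(t)|,\ |w_i(t)|<B(t):=Ae^{4Kt}\qquad\text{for all }i\text{ and }t. \tag{8}
$$

Otherwise there is a first time $t_0>0$ at which one of the finitely many functions $\pm u_i,\pm w_i$ reaches $B$. Call this function $z$. At time $t_0$ we have $\dot z\ge\dot B=4KB$, while (7) gives $|g_i|\le3KB$.

If $z=\pm w_i$, then $\dot z\le|g_i|$ by (6). If $z=\pm u_i$, then $z\ge\pm u_j$ for every $j$, including $j=0$ and $j=N$. The viscous contribution to $\dot z$ in (6) is then nonpositive, and again $\dot z\le|g_i|$. In both cases $4KB\le3KB$, a contradiction. This proves (8), and so

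$$
|u_i|\le C,\qquad |g_i|\le C,\qquad|\ell_{i+1}-\ell_i|\le Ch. \tag{9}
$$

*The gaps.* Since $Nh<1$, (9) gives $|\ell_i-\ell_j|\le C$, that is, $d_i\le Cd_j$ for all $i,j$. The average gap equals $1/N-h$. It is constant in time, and by (A1) it lies in $[c_0\varepsilon,C_0\varepsilon]$. Therefore

$$
ch\le d_i\le Ch .
$$

The solution thus stays in a compact subset of phase space, and so exists on $[0,T]$. Since $\rho_i=1/(1+e^{\ell_i})$ and $\rho_i^\star=1/(1+a_i)$, we also obtain (3) and (4).

*The velocity gradient.* Multiply the first equation of (6) by $hu_i$ and sum by parts, using $u_0=u_N=0$. By (9),

$$
\frac{d}{dt}\,\frac h2\sum_{i=1}^{N-1}u_i^2+\mu\sum_{i=1}^N\frac{(u_i-u_{i-1})^2}{d_i}=h\sum_{i=1}^{N-1}g_iu_i\le C.
$$

As $\|u_x^\varepsilon(t)\|_{L^2}^2=\sum_{i=1}^N(u_i-u_{i-1})^2/(d_i+h)$, integration in time gives (5). ∎

## 5. Three exact identities

Define the momentum measure and the stress by

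$$
m^\varepsilon(t)=h\sum_{i=1}^{N-1}u_i(t)\,\delta_{q_i(t)},\qquad \sigma^\varepsilon=\frac{\mu u^\varepsilon_x}{1-\rho^\varepsilon}-\Big(\frac{\rho^\varepsilon}{\rho^{\star,\varepsilon}}\Big)^\gamma .
$$

**Lemma 2.** *For every $\phi\in C^1(\bar Q)$,*

$$
\frac d{dt}\int_I\rho^\varepsilon\phi=\int_I\rho^\varepsilon(\phi_t+u^\varepsilon\phi_x), \tag{10}
$$

$$
\frac d{dt}\int_I\rho^{\star,\varepsilon}\phi=\int_I\rho^{\star,\varepsilon}\big(\phi_t+(u^\varepsilon\phi)_x\big). \tag{11}
$$

*If $\phi$ vanishes at $x=0,1$, then also*

$$
\frac d{dt}\langle m^\varepsilon,\phi\rangle=\langle m^\varepsilon,\phi_t+u^\varepsilon\phi_x\rangle-\int_I\sigma^\varepsilon\phi_x+h\sum_{i=1}^{N-1}\bar f_i\,\phi(t,q_i). \tag{12}
$$

*Proof.* On $I_i$ we have $u_x^\varepsilon=(u_i-u_{i-1})/(d_i+h)$ and $1-\rho^\varepsilon=d_i/(d_i+h)$. Hence

$$
\dot\rho_i=-\rho_i\,u_x^\varepsilon\quad\text{and}\quad\sigma^\varepsilon=\sigma_i\qquad\text{on }I_i.
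$$

The endpoints of $I_i$ move with velocity $u^\varepsilon$, so

$$
\frac d{dt}\int_{I_i}\phi=\int_{I_i}\big(\phi_t+(u^\varepsilon\phi)_x\big).
$$

Differentiating $\sum_i\rho_i\int_{I_i}\phi$ and $\sum_i\rho_i^\star\int_{I_i}\phi$ now gives (10) and (11).

For (12), differentiate $h\sum_iu_i\phi(t,q_i)$, insert (2), and sum by parts:

$$
\sum_{i=1}^{N-1}(\sigma_{i+1}-\sigma_i)\,\phi(t,q_i)=-\sum_{i=1}^N\sigma_i\big(\phi(t,q_i)-\phi(t,q_{i-1})\big)=-\int_I\sigma^\varepsilon\phi_x.\qquad∎
$$

**Proof of Part 2.** Lemma 1 gives existence, uniqueness and the bound on $u^\varepsilon$. By (4), the total variation of $r^\varepsilon(t)$ is at most $CNh\le C$. This gives the bound in $L^\infty(0,T;BV(I))$.

Put $b^\varepsilon(t)=1+\|u_x^\varepsilon(t)\|_{L^2}$, which is bounded in $L^2(0,T)$ by (5). Identities (10) and (11) say that

$$
\partial_t\rho^\varepsilon=-(\rho^\varepsilon u^\varepsilon)_x,\qquad\partial_t\rho^{\star,\varepsilon}=-(\rho^{\star,\varepsilon}u^\varepsilon)_x+\rho^{\star,\varepsilon}u_x^\varepsilon.
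$$

At each time, the right-hand sides are measures on $I$ of total mass at most $Cb^\varepsilon(t)$, because

$$
\mathrm{TV}(r^\varepsilon u^\varepsilon)\le\|u^\varepsilon\|_\infty\mathrm{TV}(r^\varepsilon)+\|r^\varepsilon\|_\infty\|u_x^\varepsilon\|_{L^1}.
$$

Integrating in time bounds $r^\varepsilon$ in $BV(Q)$. Since $H_0^1(I)\subset C(\bar I)$, the same estimate bounds $\partial_tr^\varepsilon$ in $L^2(0,T;H^{-1})$. ∎

## 6. The limit: proof of Part 3

### Compactness

We use the Arzelà–Ascoli theorem in the following form. Let $X\hookrightarrow Y$ be Banach spaces, and let $\mathcal K\subset X$ be compact. A sequence of maps $[0,T]\to\mathcal K$ that is equicontinuous in $Y$ has a subsequence converging in $C([0,T];X)$. Indeed, by compactness the identity map $(\mathcal K,\|\cdot\|_Y)\to(\mathcal K,\|\cdot\|_X)$ is uniformly continuous, so the sequence is also equicontinuous in $X$.

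The functions $r^\varepsilon(t)$ are bounded in $BV(I)$, so they lie in a fixed compact subset of $L^1(I)$. The measures $m^\varepsilon(t)$ have bounded mass by (3). They lie in a fixed compact subset of $H^{-1}(I)$, because the embedding $H_0^1(I)\subset C(\bar I)$ is compact.

For time-independent $\phi\in H_0^2(I)\subset C^1(\bar I)$, the right-hand side of (12) is bounded in absolute value by $Cb^\varepsilon(t)\|\phi\|_{H^2}$, thanks to (3). With Part 2 and the Cauchy–Schwarz inequality, this gives

$$
\|r^\varepsilon(t)-r^\varepsilon(s)\|_{H^{-1}}+\|m^\varepsilon(t)-m^\varepsilon(s)\|_{H^{-2}}\le C|t-s|^{1/2}.
$$

Along a subsequence, therefore,

$$
\begin{gathered}
\rho^\varepsilon\to\rho,\quad\rho^{\star,\varepsilon}\to\rho^\star\quad\text{in }C([0,T];L^1),\\
m^\varepsilon\to m\ \text{ in }C([0,T];H^{-1}),\qquad u^\varepsilon\rightharpoonup u\ \text{ in }L^2(0,T;H_0^1).
\end{gathered} \tag{13}
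$$

The limits inherit the bounds (3), and $\rho,\rho^\star\in BV(Q)$ by lower semicontinuity.

### The densities and the stress

Each cell has length at least $h$, so (4) gives

$$
|r^\varepsilon(t,x)-r^\varepsilon(t,y)|\le C(|x-y|+h).
$$

Hence the limit $r(t,\cdot)$ is $C$-Lipschitz for every $t$. If a function $z$ satisfies $|z(x)-z(y)|\le C(|x-y|+\theta)$ on $I$, then averaging over an interval of length $\eta\in(0,1)$ gives

$$
\|z\|_\infty\le C(\eta+\theta)+\eta^{-1}\|z\|_{L^1}.
$$

Take $z=r^\varepsilon(t)-r(t)$ and $\theta=h$. Letting $\varepsilon\to0$ and then $\eta\to0$ shows that $r^\varepsilon\to r$ uniformly in $(t,x)$. Taking $z=r(t)-r(s)$ and $\theta=0$ shows in the same way that $r\in C([0,T];C(\bar I))$.

By (3), the functions $1/(1-\rho^\varepsilon)$ and $(\rho^\varepsilon/\rho^{\star,\varepsilon})^\gamma$ also converge uniformly. Thus, weakly in $L^2(Q)$,

$$
\rho^\varepsilon u^\varepsilon\rightharpoonup\rho u,\qquad\rho^{\star,\varepsilon}(u^\varepsilon\phi)_x\rightharpoonup\rho^\star(u\phi)_x,\qquad\sigma^\varepsilon\rightharpoonup\sigma, \tag{14}
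$$

for every $\phi\in C^1(\bar Q)$. Integrating (10) and (11) in time and using (A3), we obtain (W1) and (W2).

### The momentum

Let $\psi\in H_0^1(I)$. The integral $\int_{I_i}\rho^\varepsilon\psi$ is $h$ times the mean of $\psi$ over $I_i$. This mean differs from $\psi(q_i)$ by at most $\int_{I_i}|\psi_x|$. Since $\psi(q_N)=0$, summation gives

$$
\Big|h\sum_{i=1}^{N-1}\psi(q_i)-\int_I\rho^\varepsilon\psi\Big|\le h\,\|\psi_x\|_{L^1}. \tag{15}
$$

Applying this with $u^\varepsilon\psi$ in place of $\psi$ gives

$$
\|m^\varepsilon(t)-(\rho^\varepsilon u^\varepsilon)(t)\|_{H^{-1}}\le Ch\,b^\varepsilon(t).
$$

By (13) and (14), it follows that $m=\rho u$. Now $m$ is continuous in $H^{-1}$, and $\|m(t)\|_{L^2}\le C$ for almost every $t$, hence for every $t$. Since $H_0^1$ is dense in $L^2$, we conclude that $\rho u\in C_{\rm weak}([0,T];L^2)$.

Finally, let $\phi\in C_c^\infty([0,T)\times I)$. Integrating (12) in time gives

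$$
\int_0^T\!\langle m^\varepsilon,\phi_t+u^\varepsilon\phi_x\rangle\,dt-\iint_Q\sigma^\varepsilon\phi_x+\int_0^T\! h\sum_{i=1}^{N-1}\bar f_i\,\phi(t,q_i)\,dt+\langle m^\varepsilon(0),\phi(0)\rangle=0.
$$

We pass to the limit in the four terms.

1. We have $m^\varepsilon\to\rho u$ strongly in $L^2(0,T;H^{-1})$, and $\phi_t+u^\varepsilon\phi_x\rightharpoonup\phi_t+u\phi_x$ weakly in $L^2(0,T;H_0^1)$. The first term tends to $\iint_Q\rho u(\phi_t+u\phi_x)$.
2. By (14), $\iint_Q\sigma^\varepsilon\phi_x\to\iint_Q\sigma\phi_x$.
3. Since $f$ is Lipschitz, $|\bar f_i-f(t,q_i)|\le Ch$. By (15) with $\psi=f\phi$, the third term tends to $\iint_Q\rho f\phi$.
4. By (A3), $\max_i|u_i(0)-u_{\rm in}(q_i(0))|\to0$. By (15) with $\psi=u_{\rm in}\phi(0)$, and (A3) again, the last term tends to $\int_I\rho_{\rm in}u_{\rm in}\phi(0)$. In particular, $m(0)=\rho_{\rm in}u_{\rm in}$.

This proves (W3) for smooth $\phi$. Since $\sigma\in L^2(Q)$ and $\rho,u,f$ are bounded, (W3) extends by density to all $\phi\in C_c^1([0,T)\times I)$. The theorem is proved. ∎

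## 7. Comparison with the original proof

The proof in [1, §§4–5] consists of twenty-one lemmas, propositions and corollaries, none of which is invoked here. The table shows what replaces them.

| Task | In [1] | Here |
|---|---|---|
| Initial data | 4.1 | §3 |
| Global existence; bounds on gaps, gap increments and velocity | 4.2–4.5, 5.2–5.5 | Lemma 1 |
| Approximate equations and $BV$ bounds | 5.1, 5.6, 5.7 | §5 |
| Estimates and limits for the four auxiliary fields | 5.8–5.10, 5.12, 5.14, 5.15 | Not needed |
| Compactness, convection and forcing | 5.11, 5.13, 5.16 | §6 |

The outside results we use are the Cauchy–Lipschitz and Arzelà–Ascoli theorems, weak compactness in Hilbert space, and elementary one-dimensional embeddings.

The argument also avoids three steps of [1] that need further justification as written.

- The energy in Lemma 4.3 contains the factor $1/(\gamma-1)$, although $\gamma=1$ is allowed. We use no potential energy.
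- The proof of Lemma 5.15 bounds $\int_0^T\varepsilon\sum_i|u_i-u_{i-1}|/d_i\,dt$ by $C\sqrt\varepsilon$, whereas the Cauchy–Schwarz inequality over $N$ terms gives only $O(1)$. Here the identity $\sigma^\varepsilon=\sigma_i$ on $I_i$ is exact, so there is no error term to estimate.
- Continuity of the densities in $L^\infty$ is deduced there from boundedness and convergence in $C([0,T];L^p)$, which alone do not imply it. Here it follows from the Lipschitz bound in §6.
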